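\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kp}[2]{#1\langle #2\rangle}
\newcommand{\nsub}[1]{\mathbf{NSub}(#1)}

\begin{document}
\title{The semi-abelian categories satisfying\\ Hall's criterion for nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of P.~Hall and A.~G.~R.~Stewart, a group $E$ has nilpotency class at most $cd+(c-1)(d-1)$ if it has a normal subgroup $N$ of class $c$ with $E/[N,N]$ of class $d$. Forming the quotient with the Smith--Pedicchio commutator, we give necessary and sufficient conditions on a semi-abelian category for this criterion to hold, both with and without the bound. The conditions are satisfied in every peri-abelian category. We also determine which of the three hypotheses of J.~R.~A.~Gray's version of the criterion are needed: normality of Higgins commutators together with either one of the other two gives the optimal bound, while counter-examples show that no other combination gives nilpotence at all. For a variety of non-associative algebras over an infinite field, the criterion with the optimal bound is equivalent to algebraic coherence.
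\end{abstract}

\section{Introduction}
P.~Hall \cite{Hall} proved that if $N$ is a normal subgroup of a group $E$, and $N$ and $E/[N,N]$ are nilpotent of classes $c$ and $d$, then $E$ is nilpotent. A.~G.~R.~Stewart \cite{Stewart} showed that the best possible bound on the class of $E$ is
\[
s(c,d)=cd+(c-1)(d-1).
\]
J.~R.~A.~Gray \cite{Gray} extended Hall's criterion to the semi-abelian categories \cite{JMT} whose normal subobjects satisfy three conditions: (N) Higgins commutators are normal; (D) Huq commutators distribute over binary joins; (J) Huq commutators satisfy the Jacobi identity. He also showed that it fails for non-associative rings. H.~Liu, X.~Xu and J.~Zhang \cite{LXZ} then lowered Gray's bound $\frac{c(c+1)}{2}(d-1)+c$ to $s(c,d)$. Their theorem is stated for algebraically coherent categories \cite{CGV2}, and its proof rests on the same three conditions. The bound is thus settled, and the remaining question is in which categories the criterion holds.

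Since the derived subobject $[N,N]$ need not be normal in $E$, the hypothesis on $E/[N,N]$ has to be interpreted. In \cite{Gray} it is required that $[N,N]$ contain the kernel of a regular epimorphism onto a nilpotent object. A weaker hypothesis, and hence a stronger criterion, is obtained from the Smith--Pedicchio commutator $N\cdot N\geq[N,N]$ of $N$ in $E$. We call $(E,N)$ a \emph{Hall pair} if $N$ and $E/(N\cdot N)$ are nilpotent. For an arbitrary semi-abelian category we prove:
\begin{itemize}
\item $E$ is nilpotent for every Hall pair if and only if, for every Hall pair, $[N,N]$ contains a term of the lower central series of $E$ (Theorem \ref{thm:qual});
\item the class of $E$ is at most $s(c,d)$ for every Hall pair if and only if $[N,N]=N\cdot N$ for every Hall pair (Theorem \ref{thm:sharp});
\item Gray's theorem holds, with the bound $s(c,d)$, under (N) and either one of (D) and (J) (Theorem \ref{thm:two}), while neither (N) alone nor (D) and (J) together imply that $E$ is nilpotent (Examples \ref{ex:N} and \ref{ex:DJ}).
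\end{itemize}
We also characterize the validity of Gray's formulation with the bound $s(c,d)$, but only among the categories satisfying (D) (Corollary \ref{cor:D}). These include all varieties of non-associative algebras (see Corollary \ref{cor:alg}).

Our method is to compute commutators inside kernel pairs. There the Jacobi identity turns into the statement that a certain Higgins commutator is normal, so that it can be proved rather than assumed. The converse implications come from semi-direct and central products, which convert a difference between two commutators into a counter-example to the bound.

\section{Derivations of semi-lattices}
In this section we record the estimate that produces the number $s(c,d)$. The argument is Stewart's \cite{Stewart}, and it was carried over to Gray's Jacobi commutator semi-lattices in \cite{LXZ}. We repeat it because we need it without distributivity, and for comparable elements only.

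Let $(X,\leq)$ be a join semi-lattice with a commutative, order preserving binary operation $\cdot$ such that $a\cdot b\leq b$. Let $f:X\to X$ preserve binary joins and satisfy $f(a)\leq a$. Fix $x$ in $X$, and put $x_1=x$ and $x_{k+1}=x\cdot x_k$.

\begin{proposition}\label{prop:stewart}
Suppose that, whenever $b\leq a\leq x$ and $u\leq x$,
\begin{enumerate}[(a)]
\item $f(a\cdot b)\leq (f(a)\cdot b)\vee(a\cdot f(b))$;
\item $(a\cdot b)\cdot u\leq((a\cdot u)\cdot b)\vee(a\cdot(b\cdot u))$.
\end{enumerate}
If $y\geq x$ and $f^d(y)\leq x_2$ for some $d\geq1$, then $f^{s(c,d)}(y)\leq x_{c+1}$ for each $c\geq1$.
\end{proposition}
\begin{proof}
By (b) we have $x_{i+1}\cdot x_j\leq(x_{j+1}\cdot x_i)\vee(x\cdot(x_i\cdot x_j))$, so that $x_i\cdot x_j\leq x_{i+j}$ by induction on $i$. Since the elements $f^i(x)$ form a chain, (a) gives
\[
f^n(x_2)\leq\bigvee_{i+j=n}f^i(x)\cdot f^j(x).
\]
Put $q=2d-1$. As $s(c,d)=d+(c-1)q$, it suffices to prove that $f^{kq}(x_2)\leq x_{k+2}$ for all $k\geq0$. This is trivial for $k=0$; suppose that it holds below $k$. Then for $0\leq r\leq k$,
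\[
i\geq rq-(d-1)\quad\text{implies}\quad f^i(x)\leq x_{r+1}.
\]
Indeed, this is clear for $r=0$, and for $r\geq 1$ we have $i\geq(r-1)q+d$ and so $f^i(x)\leq f^{(r-1)q}(x_2)$. Given $i+j=kq$, let $r=\lfloor(i+d-1)/q\rfloor$. Then $0\leq r\leq k$ and $|i-rq|\leq d-1$, whence $j\geq(k-r)q-(d-1)$. Therefore $f^i(x)\cdot f^j(x)\leq x_{r+1}\cdot x_{k-r+1}\leq x_{k+2}$.
\end{proof}

\section{Commutators in semi-abelian categories}
In this section we prove the facts about commutators on which the main results depend. We work in an arbitrary semi-abelian category $\C$, and refer to \cite{BB,JMT} for background. Recall that regular images and binary joins of normal subobjects are normal.

The \emph{Higgins commutator} $[S,T]$ of subobjects $S$ and $T$ of $E$ is the image in $E$ of the kernel $S\diamond T$ of $S+T\to S\times T$. It is symmetric, monotone and independent of the ambient object, and $h[S,T]=[hS,hT]$ for every morphism $h$ with domain $E$. Its normal closure in $E$ is the \emph{Huq commutator} $[S,T]_E$, and $[S,T]=[S,T]_{S\vee T}$. The subobjects $S$ and $T$ commute if and only if $[S,T]=0$, in which case $S\vee T$ is a regular quotient of $S\times T$. Finally, $S$ is normal in $E$ if and only if $[S,E]\leq S$; in particular central subobjects are normal. For these facts see \cite{MM,CGV1}.

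For $K$ and $L$ in the lattice $\nsub{E}$ of normal subobjects, we write $K\cdot L$ for the normal subobject corresponding to the \emph{Smith--Pedicchio commutator} of the associated equivalence relations. We write $K\cdot_NL$ when it is computed in a subobject $N$ containing $K$ and $L$. This operation is symmetric, distributes over binary joins, is preserved by regular images, and satisfies $[K,L]_E\leq K\cdot L\leq K\wedge L$ (see \cite{Pedicchio,BB}). Moreover $E\cdot K=[E,K]$ by \cite{GVdL}. We denote this subobject by $fK$, the map $f$ always referring to the ambient object at hand. The object $E$ is \emph{nilpotent of class at most $n$} if $f^nE=0$. Such objects are closed under subobjects, regular quotients and finite products.

For $K\leq E$ and $X$ normal in $K$, let $\kp{K}{X}\leq E\times E$ be the kernel pair of $K\to K/X$, and let $\Delta K=\kp{K}{0}$ be the diagonal. By protomodularity
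\[
\kp{K}{X}=\Delta K\vee(0\times X),\qquad\text{and clearly}\qquad \kp{K}{X}\wedge(0\times E)=0\times X.
\]
Part (b) of the next lemma is a form of the description of centrality by normality due to D.~Bourn and M.~Gran \cite{BG}. In a variety, $\kp{K}{K\cdot W}$ is the zero class of the congruence $\Delta_{\alpha,\beta}$ of commutator theory \cite{FM}.

\begin{lemma}\label{lem:basic}
Let $K$ and $W$ be normal in $E$.
\begin{enumerate}[(a)]
\item For $S\leq\kp{E}{W}$ and $Y\leq W$ we have $[S,0\times Y]=0\times[\pi_2S,Y]$. If $Y$ is normal in $E$, then $0\times Y$ is normal in $\kp{E}{W}$; if also $S$ is normal in $\kp{E}{W}$, then $S\cdot(0\times Y)=0\times(\pi_2S\cdot Y)$.
\item If $X\leq K\wedge W$ is normal in $E$, then $\kp{K}{X}$ is normal in $\kp{E}{W}$ if and only if $K\cdot W\leq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both commutators are killed by $\pi_1$ and preserved by the split epimorphism $\pi_2$, which is monic on the kernel of $\pi_1$. For normality take $S=\kp{E}{W}$ in the first formula.

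(b) If $\kp{K}{X}$ is normal, then it contains $\kp{K}{X}\cdot(0\times W)=0\times(K\cdot W)$. For the converse, note that $\kp{K}{X}$ is the inverse image of $\Delta(K/X)$ along $\kp{E}{W}\to\kp{(E/X)}{W/X}$, so we may assume that $X=0=K\cdot W$. Then on $P=\kp{E}{W}\times_E\kp{E}{K}\leq E^3$ there is a morphism $\theta:P\to E$ with $\theta(a,b,b)=a$ and $\theta(b,b,c)=c$. Since $P$ is the join of the subobjects of triples of these two forms, the image of $\langle\theta,\pi_3\rangle$ is $\kp{E}{W}\vee\Delta E=\kp{E}{W}$. This morphism maps the normal subobject $0\times0\times K$ onto $\Delta K$, which is therefore normal in $\kp{E}{W}$.
\end{proof}

\begin{lemma}\label{lem:term}
Let $X\leq K$ and $Y\leq L$ be normal subobjects of $E$, and let $J=(X\cdot L)\vee(K\cdot Y)$. Then $[\kp{K}{X},\kp{L}{Y}]\leq\kp{E}{J}$. In particular, if $J=0$, then this commutator is $\Delta[K,L]$.
\end{lemma}
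\begin{proof}
Passing to $E/J$ we may assume that $J=0$. Let $u_{ij}:\kp{K}{X}\diamond\kp{L}{Y}\to E$ be induced by $\pi_i$ on $\kp{K}{X}$ and $\pi_j$ on $\kp{L}{Y}$. The image of $\langle u_{11},u_{21}\rangle$ is $[\kp{K}{X},\Delta L]$. It lies in $\Delta L$, because $\Delta L$ is normal in $\kp{E}{X}$ by Lemma \ref{lem:basic} (b). Hence $u_{11}=u_{21}$. In the same way the image $[\Delta K,\kp{L}{Y}]$ of $\langle u_{21},u_{22}\rangle$ lies in $\Delta K$, and so $u_{21}=u_{22}$. Thus the image $[\kp{K}{X},\kp{L}{Y}]$ of $\langle u_{11},u_{22}\rangle$ lies in the diagonal, and its projections are $[K,L]$.
\end{proof}

The next lemma derives a Jacobi inequality from normality.

\begin{lemma}\label{lem:jacobi}
Let $K$, $L$ and $W$ be normal in $E$, and let $K\vee L\leq N\leq E$. If the Higgins commutator $H$ of the normal subobjects $\kp{K}{K\cdot W}$ and $\kp{L}{L\cdot W}$ of $\kp{E}{W}$ is normal in $\kp{E}{W}$, then $[K,L]$ is normal in $E$ and
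\[
[K,L]\cdot W\leq((K\cdot W)\cdot_NL)\vee(K\cdot_N(L\cdot W)).
\]
\end{lemma}
\begin{proof}
The subobject $\pi_2H=[K,L]$ is normal, and $H$ contains $H\cdot(0\times W)=0\times([K,L]\cdot W)$. By Lemma \ref{lem:term}, applied in $N$, we have $H\leq\kp{N}{J}$, where $J$ is the right-hand side.
\end{proof}

Commutators of comparable subobjects can be recovered from derived subobjects:

\begin{lemma}\label{lem:polar}
Let $L\leq K$ be normal in $E$. Then $M=\kp{K}{L}$ is normal in $\kp{E}{L}$, and
\[
(K\cdot L)\times(K\cdot L)\leq M\cdot M,\qquad [M,M]\leq\kp{K}{[K,L]}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}, $M$ is normal and $M\cdot M\geq M\cdot(0\times L)=0\times(K\cdot L)$. The first inequality follows by symmetry. The second is Lemma \ref{lem:term} applied in $K$, since $K\cdot_KL=[K,L]$.
\end{proof}

In the rest of this section we compare the three commutators in nilpotent objects. Call a pair $(K,L)$ of normal subobjects \emph{reduced} if $fK\cdot L=0=K\cdot fL$. For such a pair, $T=K\cdot L\leq fK\wedge fL$ satisfies $T\cdot K=0=T\cdot L$.

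\begin{lemma}\label{lem:reduce}
If $K$ and $L$ are normal in a nilpotent object $E$ and $[K,L]\neq K\cdot L$, then for some $i$ and $j$ the images of $f^iK$ and $f^jL$ in some quotient of $E$ form a reduced pair whose Higgins and Smith--Pedicchio commutators differ.
\end{lemma}
\begin{proof}
Choose $i+j$ maximal with $[f^iK,f^jL]\neq f^iK\cdot f^jL$, and rename these subobjects $K$ and $L$. The normal subobject $(fK\cdot L)\vee(K\cdot fL)$ then equals $[fK,L]\vee[K,fL]\leq[K,L]$, so factoring it out keeps the two commutators distinct.
\end{proof}

\begin{proposition}\label{prop:D}
If Huq commutators of normal subobjects distribute over binary joins in $\C$, then $K\cdot L=[K,L]_E$ for all normal subobjects $K$ and $L$ of a nilpotent object $E$.
\end{proposition}
\begin{proof}
Suppose not. Factoring out $[K,L]_E$ and using Lemma \ref{lem:reduce}, we may assume that $(K,L)$ is reduced, $[K,L]=0$ and $T=K\cdot L\neq0$. By nilpotence $fT\neq T$, so we may also assume that $fT=0$.

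By Lemma \ref{lem:basic} the subobjects $\kp{K}{T}$, $0\times L$, $\kp{E}{fL}$ and $\Delta(fK)$ are normal in $P=\kp{E}{L}$. We have $[\kp{K}{T},0\times L]=0$, and $[\kp{K}{T},\kp{E}{fL}]=\Delta(fK)$ by Lemma \ref{lem:term}. Since $P=(0\times L)\vee\kp{E}{fL}$, distributivity gives $[\kp{K}{T},P]=\Delta(fK)$. Hence $\Delta K$ is normal in $P$, and Lemma \ref{lem:basic} (b) gives the contradiction $T=0$.
\end{proof}

If $X$ and $Y$ are normal in $E$ and $X\cdot Y=0$, then $\Delta X$ is normal in $\kp{E}{Y}$, and we put
\[
Y\rtimes E/X=\kp{E}{Y}/\Delta X.
\]
This is a split extension of $E/X$, and its nilpotency class is at most that of $E$. We identify its kernel, the isomorphic image of $0\times Y$, with $Y$. For $U\leq E$ we write $\overline U$ for the image of $\Delta U$; it is isomorphic to the image of $U$ in $E/X$. If $S'$ is the image of $S\leq\kp{E}{Y}$ and $Y'\leq Y$, then Lemma \ref{lem:basic} (a) gives
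\begin{equation}\label{eq:rule}
[S',Y']=[\pi_2S,Y'],\qquad S'\cdot Y'=\pi_2S\cdot Y',
\end{equation}
the second for $S$ normal in $\kp{E}{Y}$ and $Y'$ normal in $E$. Here the right-hand sides are computed in $E$. In particular such a $Y'$ is normal in $Y\rtimes E/X$, and $fY'$ is the same in both objects.

\begin{lemma}\label{lem:straight}
Let $(K,L)$ be a reduced pair in $E$, let $T=K\cdot L$, and let $E_1=L\rtimes E/fK$. For $V$ normal in $E$, let $V_1$ be the image of $\kp{V}{V\cdot L}$ in $E_1$. Then:
\begin{enumerate}[(a)]
\item $(K_1,L)$ is reduced, $K_1\cdot L=T$, $[K_1,L]=[K,L]$ and $fK_1\leq T$;
\item $[K_1,V_1]=0$ whenever $T\cdot V=0$; in particular $K_1$ is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\kp{K}{T}$ is normal in $\kp{E}{L}$,
\[
[\kp{E}{L},\kp{K}{T}]\leq\kp{K}{T}\wedge(fK\times fK)=\Delta(fK)\vee(0\times T),
\]
and so $fK_1\leq T$. The rest of (a) follows from \eqref{eq:rule} and $T\cdot L=0$. If $T\cdot V=0$, then, as $K\cdot(V\cdot L)\leq K\cdot fL=0$, Lemma \ref{lem:term} gives $[\kp{K}{T},\kp{V}{V\cdot L}]=\Delta[K,V]\leq\Delta(fK)$. This proves (b).
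\end{proof}

\begin{proposition}\label{prop:SH}
Suppose that, for each $d\geq1$, an object $G$ of $\C$ has class at most $d$ whenever it has an abelian normal subobject $N$ with $G/(N\cdot N)$ of class at most $d$. Then $K\cdot L=[K,L]_E$ for all normal subobjects $K$ and $L$ of a nilpotent object $E$.
\end{proposition}
\begin{proof}
Otherwise some nilpotent object $E$ has normal subobjects $K$ and $L$ with $[K,L]=0$ and $T=K\cdot L\neq0$. Choose $E$ of least class $n$; then $n\geq2$. By Lemmas \ref{lem:reduce} and \ref{lem:straight} we may assume that $(K,L)$ is reduced, $K$ is abelian and $fK\leq T$.

The subobject $X=fL\vee f^{n-1}E$ satisfies $X\cdot K=0$. Let $G=K\rtimes E/X$, and let $N=K\vee\overline L$ be the image of the normal subobject $\pi_1^{-1}(L)$ of $\kp{E}{K}$. The subobjects $K$ and $\overline L$ are abelian, and they commute by \eqref{eq:rule}, so $N$ is abelian. Again by \eqref{eq:rule}, $N\cdot N\geq N\cdot K\geq T\neq0$.

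Since $K/T$ is central in $G/T$, the latter is a quotient of $(K/T)\times(E/X)$, and so has class at most $n-1$. Hence so has $G/(N\cdot N)$, and by hypothesis so has $G$. As $[N,N]=0\neq N\cdot N$, this contradicts the minimality of $n$.
\end{proof}

\begin{proposition}\label{prop:NH}
Suppose that Huq and Smith--Pedicchio commutators of normal subobjects coincide in the nilpotent objects of $\C$. Suppose also that an object $G$ has class at most $2$ whenever it has a normal subobject $N$ of class at most $2$ with $[G,G]\leq[N,N]$. Then $K\cdot L=[K,L]$ for all normal subobjects $K$ and $L$ of a nilpotent object $E$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{lem:reduce} we may assume that $(K,L)$ is reduced and $[K,L]\neq T=K\cdot L$. Since $T$ is the normal closure of $[K,L]$, it is not central; that is, $D=fT\neq0$. Factor out $fD$. Then let $W=f^iE$, where $i$ is maximal with $T\cdot f^iE=D$, and factor out $T\cdot fW$. We arrive at a reduced pair $(K,L)$ and a normal subobject $W$ for which $T=K\cdot L$ and $D=fT$ satisfy
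\[
D\neq0,\qquad fD=0,\qquad T\cdot W=D,\qquad T\cdot fW=0.
\]
The subobject $[K,L]\vee D$ is normal, since $[K,L]$ is central modulo $D$. The subobject $[T,W]\leq D$ is normal, since it is central. By the first hypothesis it follows that
\[
T=[K,L]\vee D,\qquad[T,W]=D.
\]

Let $E_1$, $K_1$ and $V_1$ be as in Lemma \ref{lem:straight}, with $V=fW$. By that lemma and the first hypothesis, $X=fL\vee V_1$ satisfies $X\cdot K_1=0$. In $E_2=K_1\rtimes E_1/X$, let $L_2$ and $W_2$ be the diagonal images of the subobjects $L$ and $\overline W$ of $E_1$. In $E_1/X$ the image of $L$ is central and that of $\overline W$ is abelian, so $L_2\vee W_2$ is abelian. Put
\[
N=K_1\vee L_2,\qquad G=N\vee W_2,\qquad B=T\vee W_2.
\]
The subobject $N$ is normal in $E_2$, being the inverse image of a normal subobject of $E_1/X$. By \eqref{eq:rule} and Lemma \ref{lem:straight}, in $E_2$ we have
\begin{gather*}
fK_1\leq T,\qquad fT=D,\qquad fD=0,\\
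[K_1,L_2]=[K,L],\qquad[T,W_2]=D,\qquad[N,T]=0,
\end{gather*}
the last because $(K_1\vee L)\cdot T=0$ in $E_1$. Thus $G/T$ and $B/D$ are abelian, and consequently $[G,G]=T$ and $[B,B]=D$. So $N$ and $B$ have class at most $2$, whereas $G$ does not, as $[G,T]\geq D\neq0$.

Finally, $\Delta D$ is central in $G\times B$. Let $G^+=(G\times B)/\Delta D$, and let $N^+$ be the image of $N\times B$, a normal subobject of class at most $2$. Since
\[
[G\times B,G\times B]=T\times D=([K,L]\times D)\vee\Delta D\leq[N\times B,N\times B]\vee\Delta D,
\]
we have $[G^+,G^+]\leq[N^+,N^+]$. By the second hypothesis $G^+$ has class at most $2$. But $G\times0$ meets $\Delta D$ trivially, so $G$ embeds in $G^+$, a contradiction.
\end{proof}

\section{The main results}
In this section we characterize the categories satisfying Hall's criterion, and then return to the hypotheses of \cite{Gray}.

\begin{definition}
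Let $c$ and $d$ be positive integers. A \emph{Hall pair of type $(c,d)$} is a pair $(E,N)$, where $N$ is a normal subobject of $E$ of class at most $c$ and $E/(N\cdot N)$ has class at most $d$. A subobject of $E$ is \emph{large} if it contains $f^nE$ for some $n$.
\end{definition}

Thus $(E,N)$ is a Hall pair of some type exactly when $N$ is nilpotent and $N\cdot N$ is large. We write $N_1=N$ and $N_{k+1}=[N,N_k]$ for the lower central series of the object $N$.

\begin{theorem}\label{thm:qual}
For a semi-abelian category $\C$ the following are equivalent:
\begin{enumerate}[(a)]
\item $E$ is nilpotent for each Hall pair $(E,N)$;
\item $[N,N]$ is large in $E$ for each Hall pair $(E,N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Trivially (a) implies (b). Assume (b). We first prove the following claim: \emph{if $L\leq K$ are normal in an object $E$, with $K$ nilpotent and $K\cdot L$ large, then $[K,L]$ and $(fK\cdot L)\vee(K\cdot fL)$ are large.}

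The subobject $M=\kp{K}{L}\leq K\times K$ is nilpotent, and $f^n(\kp{E}{L})\leq f^nE\times f^nE$. So $(\kp{E}{L},M)$ is a Hall pair by Lemma \ref{lem:polar}. By (b) and Lemmas \ref{lem:basic} and \ref{lem:polar}, for some $n$ we have
\[
0\times f^nL\leq f^n(\kp{E}{L})\leq[M,M]\leq\kp{K}{[K,L]}.
\]
Hence $f^nL\leq[K,L]$. As $L\geq K\cdot L$ is large, so is $[K,L]$.

Next, $L'=\kp{L}{fL}\leq K'=\kp{K}{fK}$ are normal in $E\times E=\kp{E}{E}$, and $K'$ is nilpotent. The normal subobject $K'\cdot L'$ has both projections equal to $K\cdot L$. By Lemma \ref{lem:basic} (a) and symmetry it contains $f(K\cdot L)\times f(K\cdot L)$, and so it is large. By what has just been proved, $[K',L']$ is large, and therefore contains $0\times f^mE$ for some $m$. Lemma \ref{lem:term} now gives $f^mE\leq(fK\cdot L)\vee(K\cdot fL)$, which proves the claim.

Let $(E,N)$ be a Hall pair. If $U$ is normal and $U\vee(f^iN\cdot f^jN)$ is large, then the claim, applied in $E/U$, shows that
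\[
U\vee(f^{i+1}N\cdot f^jN)\vee(f^iN\cdot f^{j+1}N)
\]
is large. Starting from $N\cdot N$ and replacing one term at a time, we find that $\bigvee_{i+j=n}f^iN\cdot f^jN$ is large for each $n$. For $n=2m$ this join lies in $N\cdot f^mN$. So, by the claim, $[N,f^mN]$ is large for each $m$.

Now $N_1\geq N\cdot N$ is large, and if $N_k\geq f^mE$, then $N_{k+1}\geq[N,f^mN]$ is large. Hence every $N_k$ is large. Since some $N_k$ is $0$, the object $E$ is nilpotent.
\end{proof}

\begin{theorem}\label{thm:sharp}
For a semi-abelian category $\C$ the following are equivalent:
\begin{enumerate}[(a)]
\item for all $c$ and $d$ and each Hall pair $(E,N)$ of type $(c,d)$, the object $E$ is nilpotent of class at most $cd+(c-1)(d-1)$;
\item $E$ is nilpotent for each Hall pair $(E,N)$, and the bound in (a) holds for the type $(2,1)$ and for the types $(1,d)$;
\item $[N,N]=N\cdot N$ for each Hall pair $(E,N)$.
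\end{enumerate}
\end{theorem}
\begin{proof}
Trivially (a) implies (b). Assume (b). Since $s(1,d)=d$ and $s(2,1)=2$, Proposition \ref{prop:SH} and then Proposition \ref{prop:NH} apply. So Higgins and Smith--Pedicchio commutators coincide in nilpotent objects, and (c) follows.

Assume (c). If $L\leq K$ are normal in a nilpotent object $C$, then $(\kp{C}{L},\kp{K}{L})$ is a Hall pair, and Lemma \ref{lem:polar} gives
\begin{equation}\label{eq:comparable}
K\cdot L=[K,L].
\end{equation}
Let $(E,N)$ be a Hall pair of type $(c,d)$. By Theorem \ref{thm:qual}, $E$ is nilpotent. Let $L\leq K$ and $W$ be normal in $E$. Then $\kp{L}{L\cdot W}\leq\kp{K}{K\cdot W}$ are normal in the nilpotent object $\kp{E}{W}$, so their Higgins commutator is normal by \eqref{eq:comparable}. Lemma \ref{lem:jacobi} and \eqref{eq:comparable} give
\[
(K\cdot L)\cdot W\leq((K\cdot W)\cdot L)\vee(K\cdot(L\cdot W)).
\]
This inequality, and its special case $W=E$, are the hypotheses of Proposition \ref{prop:stewart} for $(\nsub{E},\leq,\cdot)$, with $x=N$ and $y=E$. By \eqref{eq:comparable} we have $x_k=N_k$, and hence $f^{s(c,d)}E\leq N_{c+1}=0$.
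\end{proof}

Gray and Van der Linden \cite{GrayVdL} showed that a semi-abelian category is peri-abelian in the sense of Bourn if and only if $[N,N]=N\cdot N$ for every normal subobject $N$ of every object. We obtain:

\begin{corollary}
Hall's criterion holds with the bound $s(c,d)$ in every peri-abelian semi-abelian category.
\end{corollary}

We turn to the formulation in \cite{Gray}, whose hypotheses are the following.

\begin{condition}\label{cond}
For each object $C$ and all normal subobjects $K$, $L$ and $M$ of $C$:
\begin{enumerate}
\item[(N)] $[K,L]$ is normal in $C$;
\item[(D)] $[K,L\vee M]_C=[K,L]_C\vee[K,M]_C$;
\item[(J)] $[[K,L]_C,M]_C\leq[[K,M]_C,L]_C\vee[K,[L,M]_C]_C$.
\end{enumerate}
\end{condition}

\begin{remark}\
\begin{itemize}
\item These are parts (a), (b)(i) and (b)(ii) of Condition 3.1 of \cite{Gray}; for the form of (N) used here see Theorem 2.8 of \cite{CGV1}. All three hold in an algebraically coherent semi-abelian category \cite{CGV2}.
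\item For ideals $K$ and $L$ of a non-associative ring or algebra $C$ we have $[K,L]=KL+LK$, and $[K,L]_C$ is the ideal that this generates. So (D) holds in every variety of such rings or algebras.
\item Conditions (N) and (J) do not imply (D). Consider vector spaces with a trilinear operation $t$ that vanishes whenever one argument is a value of $t$. All commutators are central, so (N) and (J) hold. Let $E$ have basis $a,b,c,e$, with $t(a,b,c)=e$ the only non-zero value on basis elements. The ideals generated by $a$, $b$ and $c$ commute in pairs, and violate (D). Moreover $N=\langle a,b,e\rangle$ and $E/(N\cdot N)$ are abelian while $E$ is not. So this variety satisfies the conditions of Theorem \ref{thm:qual} and the hypotheses of the next theorem, but not the conditions of Theorem \ref{thm:sharp}.
\end{itemize}
\end{remark}

\begin{theorem}\label{thm:two}
Let $\C$ be a semi-abelian category satisfying (N) and at least one of (D) and (J). Then the following holds for all positive integers $c$ and $d$.
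\begin{enumerate}
\item[$(H_{c,d})$] If $p:E\to B$ is a regular epimorphism with $B$ of class at most $d$, and the kernel of $p$ is contained in $[N,N]$ for a normal subobject $N$ of $E$ of class at most $c$, then $E$ is nilpotent of class at most $cd+(c-1)(d-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (N), the Higgins commutator is an operation on $\nsub{E}$, equal to the Huq commutator. The map $f=E\cdot(-)$ preserves joins in any semi-abelian category, and $f^dE\leq\ker p\leq[N,N]$. It suffices to check (a) and (b) of Proposition \ref{prop:stewart} for this operation and $x=N$, for then $f^{s(c,d)}E\leq N_{c+1}=0$.

If (J) holds, both are instances of it. Suppose that (D) holds. By Proposition \ref{prop:D} and (N), we have $K\cdot_NL=[K,L]$ for all $K$ and $L$ normal in the nilpotent object $N$. By (N), the hypothesis of Lemma \ref{lem:jacobi} is always satisfied. That lemma, applied in $E$ with $W=E$, gives
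\[
f[K,L]\leq(fK\cdot_NL)\vee(K\cdot_NfL)=[fK,L]\vee[K,fL]
\]
for $K,L\leq N$ normal in $E$, which is (a). Applied with $N$ as the ambient object, it gives (b).
\end{proof}

In the presence of (D), the other two conditions are necessary in every object to which the criterion applies:

\begin{corollary}\label{cor:D}
Let $\C$ be a semi-abelian category satisfying (D). Then $(H_{c,d})$ holds for all $c$ and $d$ if and only if (N) and (J) hold for $C=E$ whenever $E$ satisfies the hypothesis of some $(H_{c,d})$.
\end{corollary}
\begin{proof}
The case (J) of the previous proof uses (N) and (J) only for $C=E$. Conversely, suppose that each $(H_{c,d})$ holds. Then every such $E$ is nilpotent. By Proposition \ref{prop:D}, $(H_{2,1})$ and Proposition \ref{prop:NH}, the three commutators of normal subobjects coincide in nilpotent objects. This gives (N) for $E$ and for each $\kp{E}{W}$, and (J) for $E$ follows from Lemma \ref{lem:jacobi}.
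\end{proof}

\begin{corollary}\label{cor:alg}
For a variety $\mathcal V$ of non-associative algebras over an infinite field the following are equivalent:
\begin{enumerate}[(a)]
\item $(H_{c,d})$ holds in $\mathcal V$ for all $c$ and $d$;
\item $(H_{2,1})$ holds in $\mathcal V$;
\item $\mathcal V$ is algebraically coherent.
\end{enumerate}
\end{corollary}
\begin{proof}
Only (b)$\Rightarrow$(c) needs proof. Let $F$ be free in $\mathcal V$ on $x,y,z$, and let $K$ and $L$ be the ideals generated by $x$ and $y$. By Propositions \ref{prop:D} and \ref{prop:NH}, the image of $KL+LK$ in $F/f^3F$ is an ideal. So $(xy)z$ and $z(xy)$ lie in $KL+LK+f^3F$. Since the field is infinite, $F$ is graded by multidegree. Taking multilinear components, we find that $(xy)z$ and $z(xy)$ are linear combinations of
\[
x(yz),\ x(zy),\ (yz)x,\ (zy)x,\ y(xz),\ y(zx),\ (xz)y,\ (zx)y.
\]
By Theorem 2.12 of \cite{GMVdL}, the existence of two such identities is equivalent to algebraic coherence.
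\end{proof}

We conclude with two examples. Together they show that a subset of the three conditions forces $E$ to be nilpotent, under the hypothesis of $(H_{c,d})$, only if it contains (N) and one of (D) and (J).

\begin{example}[(N) is not sufficient]\label{ex:N}
Consider the semi-abelian variety of vector spaces over a field $k$ with bilinear operations $\circ$ and $*_i$ ($i\geq1$) and $n$-linear operations $t_n$ ($n\geq2$), subject to
\begin{align*}
t_n(a_1,\dots,a_i\circ b,\dots,a_n)&=t_n(a_1,\dots,a_n)*_ib\qquad(1\leq i\leq n),\\
(a*_ib)*_jc&=(a*_jc)*_ib,
\end{align*}
and to the vanishing of every other term obtained by substituting one of these operations into an argument of one of them.

For ideals $K$ and $L$, let $I$ be spanned by the values of these operations on arguments from $K\cup L$, among which one is from $K$ and another is from $L$. The identities rewrite any operation applied to such a value as another such value or as $0$. So $I$ is an ideal. Since $I\leq[K,L]$, and $K$ and $L$ commute modulo $I$, we have $[K,L]=I$. Thus (N) holds.

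Let $V$ have basis $x,y$, and define $\delta:V\to V$ by $\delta x=y$ and $\delta y=0$. Let $A=\bigoplus_{n\geq2}V^{\otimes n}$, and let $\delta_i:A\to A$ act as $\delta$ on the $i$-th factor, and as $0$ when $n<i$. On $E=kz\oplus V\oplus A$ put
\[
v\circ z=\delta v,\qquad a*_iz=\delta_ia,\qquad t_n(v_1,\dots,v_n)=v_1\otimes\dots\otimes v_n
\]
for $v,v_1,\dots,v_n\in V$ and $a\in A$, the operations being zero on all other combinations of summands. The identities hold because $\delta^2=0$ and the $\delta_i$ commute. The ideal $N=V\oplus A$ has class $2$, the subobject $[N,N]=A$ is an ideal, and $E/A$ has class $2$. However
\[
(\cdots(x^{\otimes n}*_1z)\cdots)*_nz=y^{\otimes n}\neq0
\]
for every $n\geq2$, so $E$ is not nilpotent.
\end{example}

\begin{example}[(D) and (J) are not sufficient]\label{ex:DJ}
Let $E$ be the non-associative algebra over $\mathbb F_2$ with basis $z,x,y,w$ in which the non-zero products of basis elements are
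\[
xx=y,\qquad xy=yx=w,\qquad zy=y,\qquad zw=w,\qquad wz=y.
\]
The ideal $N=\langle x,y,w\rangle$ is commutative, associative and of class $3$. The subobject $M=[N,N]=\langle y,w\rangle$ is an ideal, with $MM=0$ and $E/M$ abelian. Since $zy=y$, the algebra $E$ is not nilpotent. The variety $\mathcal U$ generated by $E$ satisfies (D), and we show that it satisfies (J).

For $A$ in $\mathcal U$, let $\lambda_a$ and $\rho_a$ be left and right multiplication by $a$ on the span $A^2$ of all products. Put
\[
e_a=\lambda_a^2,\qquad\sigma_{a,b}=\lambda_a\rho_b+\rho_b\lambda_a.
\]
For $a\in E$ let $\chi(a)$ and $\xi(a)$ be the coefficients of $z$ and $x$. On $E^2=M$ we have $\lambda_a=\xi(a)X+\chi(a)$ and $\rho_a=\xi(a)X+\chi(a)Y$, where $X:y\mapsto w\mapsto0$ and $Y:w\mapsto y\mapsto0$. As $X^2=0$ and $XY+YX=1$, the operators $e_a$ and $\sigma_{a,b}$ are the scalars $\chi(a)$ and $\xi(a)\chi(b)$. The following identities therefore hold in $E$, and hence in $\mathcal U$: the $e_a$ are idempotent, the $e_a$ and $\sigma_{a,b}$ commute with all multiplications, and
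\begin{gather}
(1-e_a)(1-e_b)(ab-ba)=0,\label{eq:comm}\\
(1-e_a)(1-e_b)(1-e_c)((ab)c-a(bc))=0,\label{eq:ass}\\
e_c(1-e_a)(1-e_b)(1-\sigma_{a,c})(1-\sigma_{b,c})(ab)=0.\label{eq:kill}
\end{gather}
Indeed, in $E$ the scalar factor is zero unless the variables lie in $N$ (in \eqref{eq:comm} and \eqref{eq:ass}), or $a$ and $b$ lie in $M$ (in \eqref{eq:kill}).

Let $K$, $L$ and $W$ be ideals of an algebra $A$ in $\mathcal U$. Passing to a quotient, we may assume that $[[K,W]_A,L]_A=0=[K,[L,W]_A]_A$, and we must show that $H=[[K,L]_A,W]_A$ is zero. Since $H\leq[K,W]_A\wedge[L,W]_A$, it is annihilated on both sides by $K$ and $L$. It is spanned by elements $\Theta(ab)\in H$, where $a,b\in K\cup L$ and $\Theta$ is a composite of multiplications. For such $a$ and $b$ the operators $e_a$, $e_b$, $\sigma_{a,c}$ and $\sigma_{b,c}$ vanish on $H$. Applying $\Theta$ to \eqref{eq:kill}, we obtain $e_cH=0$ for every $c\in A$.

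On the other hand $U=\sum_ce_c(A^2)$ is an ideal, and $A/U$ is commutative and associative by \eqref{eq:comm} and \eqref{eq:ass}. So (J) holds in $A/U$, and $H\leq U$. For $h=\sum_ie_{c_i}u_i$ in $H$ we conclude that $h=\prod_i(1-e_{c_i})h=0$.
\end{example}

\end{document}
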